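\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\def\e{\varepsilon}
\def\p{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}
\renewcommand{\arraystretch}{1.4}

\title[Piecewise linear vector fields with switching curve $y=x^n$]{Melnikov analysis of a figure-eight loop for planar piecewise linear vector fields with switching curve $y=x^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(n)$ be the maximum number of crossing limit cycles of a planar piecewise linear differential system whose two zones are separated by the curve $y=x^n$. We prove that $H(2)\geq 12$ and that $H(n)\geq 17$ for $n\geq 4$ even. The previous lower bounds were $4$ and $7$. The construction also gives $H(n)\geq 16$ for $n\geq 3$ odd. The limit cycles are obtained by perturbing a piecewise Hamiltonian system that has a figure-eight loop through a saddle on the switching curve. In the opposite direction, we show that $H(n)$ is bounded by a constant independent of $n$.
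\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th Problem has a natural counterpart for planar piecewise linear differential systems with two zones, and the answer depends on the switching curve. For a straight line, there are examples with $3$ crossing limit cycles \cite{LP}, there are never more than $8$ \cite{CFN}, and the recent preprint \cite{XY} gives the sharp bound $3$. For general algebraic curves of degree $n$, the problem was studied in \cite{GTZ} and appears as Problem 18 in \cite{Gas}. In that setting, the number of limit cycles grows at least as fast as $n^2$ \cite{Nov}. Systems formed by linear centers separated by a conic were considered in \cite{JLM}.

Here we deal with the curves $\Sigma=\{(x,y)\in\R^2:\,y=x^n\}$, that is, with the vector fields
\begin{equation}\label{system}
Z(x,y)=\begin{cases}
X(x,y), & y-x^n>0,\\
Y(x,y), & y-x^n<0,
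\end{cases}
\end{equation}
where $X$ and $Y$ are affine and trajectories follow Filippov's convention \cite{Fil}. A \emph{crossing periodic orbit} is a closed trajectory that meets $\Sigma$, and does so only at points where $X$ and $Y$ are transversal to $\Sigma$ and point to the same side. It is a \emph{limit cycle} if it corresponds to an isolated fixed point of its return map. We denote by $H(n)$ the supremum of the number of such limit cycles over all $X$ and $Y$. Lower bounds for $H(n)$ remain valid, of course, if sliding cycles are also counted.

Three limit cycles for $n=2$ were found in \cite{LMN}, and seven for $n=3$ in \cite{BBLN}. Andrade, Cespedes, Cruz, and Novaes \cite{ACCN} then studied the Melnikov functions up to order $6$ of piecewise linear perturbations of the linear center. They obtained the bounds in the first row of Table \ref{table}, which are the best that we know of in the literature. Their approach was extended to the curves $y^n=x^m$ in \cite{SC}.

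Our first main result improves these bounds.

\begin{mtheorem}\label{thmA}
The following statements hold:
\begin{enumerate}
\item[$(i)$] $H(2)\geq 12$;
\item[$(ii)$] $H(n)\geq 17$ for $n\geq 4$ even;
\item[$(iii)$] $H(n)\geq 16$ for $n\geq 3$ odd.
\end{enumerate}
\end{mtheorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $n=2$ & $n\geq4$ even & $n=3$ & $n\geq 5$ odd\\ \hline
Known results \cite{ACCN} & 4 & 7 & 8 & 9\\ \hline
Theorem \ref{thmA} & 12 & 17 & 16 & 16\\ \hline
\end{tabular}
\medskip
\caption{Lower bounds for $H(n)$.}\label{table}
\end{table}

The construction is designed for even $n$, and statement $(iii)$ is a by-product. Statement $(i)$ also raises from $4$ to $12$ the lower bound for conics in \cite[Problem 18]{Gas}.

The bounds in Table \ref{table} do not grow with $n$. Our second main result shows that no lower bound for $H(n)$ can tend to infinity, in contrast with the case of general curves of degree $n$.

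\begin{mtheorem}\label{thmB}
There exists an integer $N$ such that $H(n)\leq N$ for every $n\geq 2$.
\end{mtheorem}

We do not compute $N$, and we do not claim that Theorem \ref{thmA} is sharp. The exact value of $H(n)$, for $n\geq2$, remains open.

To prove Theorem \ref{thmA}, we replace the linear center by a piecewise Hamiltonian system, separated by a parabola, that has a figure-eight loop. Only first order Melnikov functions are needed. For $n\geq3$, the parabola is the limit of $\Sigma$ under an affine magnification at $(1,1)$, and the deviation of $\Sigma$ from its osculating conic adds one more term to the Melnikov functions. Melnikov functions for piecewise Hamiltonian systems go back to Liu and Han \cite{LH}. Creating limit cycles by alternating the signs of the terms of an expansion at a loop is classical (see \cite{Rou} and, for double loops, \cite{HC}). Theorem \ref{thmB} follows Khovanskii's principle \cite{Kho} that the number of monomials matters rather than the degree, which we use in its o-minimal form.

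The paper is organized as follows. In Section \ref{sec:mel}, we introduce the unperturbed system and its Melnikov functions, and we relate their sign changes to limit cycles of \eqref{system}. In Section \ref{sec:local}, we create eleven sign changes near the figure-eight loop. In Section \ref{sec:global}, we find the remaining ones and prove Theorem \ref{thmA}. The Appendix contains the proof of Theorem \ref{thmB}.

\section{Melnikov functions}\label{sec:mel}

\subsection{The unperturbed system}
Let $\Pi$ be the parabola $y=x^2$ and let $U^{\pm}=\{\pm(y-x^2)>0\}$. We identify the point $(t,t^2)\in\Pi$ with $t$. For $\eta>0$ small and $k\in\R$, define
\[
E_k(x,y)=(y+\eta x)(y-x)-k(y-x^2).
\]
The restriction of $E_k$ to $\Pi$ does not depend on $k$. It is
\[
h(t)=t^2(t+\eta)(t-1).
\]
This polynomial has a local maximum $h(0)=0$ and two local minima, at $a_L\in(-\eta,0)$ and $a_R\in(0,1)$, with respective values $c_L$ and $c_R$, where $c_R<c_L<0$. We denote the four monotone branches of $h^{-1}$, from left to right, by $t_1(c),\ldots,t_4(c)$. Thus $t_1(0)=-\eta$, $t_2(0)=t_3(0)=0$, and $t_4(0)=1$.

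If $\Delta_k=4k-(1+\eta)^2\neq0$, then the critical point and the critical value of $E_k$ are
\begin{equation}\label{crit}
p_k=\frac{\big(k(1-\eta),\,2k(k-\eta)\big)}{\Delta_k},\qquad e_k=-\frac{k^2(k-\eta)}{\Delta_k}.
\end{equation}
We take $K\in[2/7,1/3]$, and $\kappa\geq0$ small with respect to $\eta$. The unperturbed system is the Hamiltonian vector field $(-\p_yE_k,\p_xE_k)$ with $k=\kappa$ in $U^+$ and $k=K$ in $U^-$. Along both vector fields, the derivative of $y-x^2$ at $t\in\Pi$ equals $h'(t)$. So orbits enter $U^+$ at $t_2,t_4$ and enter $U^-$ at $t_1,t_3$.

We have $0<\Delta_K<1/3$. Hence $p_K$ is a center, of period $P=2\pi/\sqrt{\Delta_K}$, and \eqref{crit} shows that $p_K\in U^-$. The common points of an ellipse and $\Pi$ have the same cyclic order on these two convex curves. Therefore the arcs of $E_K=c$ in $U^-$ go from $t_3$ to $t_4$ if $c_R<c<0$, from $t_1$ to $t_2$ if $c_L<c<0$, and from $t_1$ to $t_4$ if $c>0$.

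The point $p_\kappa$ is a saddle. We write $s=e_\kappa$ for its level. If $\kappa=0$, then $p_\kappa=(0,0)\in\Pi$ and $s=0$. If $\kappa>0$, then $p_\kappa\in U^+$ and $c_L<s<0$. The level $E_\kappa=s$ consists of two nonvertical lines, which bound four sectors. We have $E_\kappa<s$ in the left and right sectors, and these meet $\Pi$ in $(t_1(s),t_2(s))$ and $(t_3(s),t_4(s))$. Every other level is a hyperbola, whose branches lie in opposite sectors and have both ends in $U^-$. Therefore, for $c<s$, the arcs of $E_\kappa=c$ in $U^+$ go from $t_2$ to $t_1$ and from $t_4$ to $t_3$, whenever these points exist. For $c>s$, they go from $t_4$ to $t_1$ and, if $c<0$, from $t_2$ to $t_3$.

We thus obtain a figure-eight loop at the level $s$ and three families of closed orbits, all oriented counterclockwise:
\begin{itemize}
\item the left family $L$, for $c\in(c_L,s)$, crossing $\Pi$ at $t_1,t_2$;
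\item the right family $R$, for $c\in(c_R,s)$, crossing $\Pi$ at $t_3,t_4$;
\item the outer family $O$, for $c>s$, crossing $\Pi$ at $t_1,\ldots,t_4$ if $c<0$, and at $t_1,t_4$ if $c>0$.
\end{itemize}
For $j\in\{L,R,O\}$, let $\Omega_j(c)$ be the region enclosed by the corresponding orbit. The ellipses around $p_K$ first touch $\Pi$ at $a_R$. Hence $p_K$ belongs to $\Omega_R(c)$ and $\Omega_O(c)$, but not to $\Omega_L(c)$.

\subsection{Sign changes and limit cycles}
Let $A_j^{\pm}(c)$ be the area of $\Omega_j(c)\cap U^{\pm}$, and let $I_j(c)=\{t:\,(t,t^2)\in\Omega_j(c)\}$. A \emph{perturbation} is a triple $\mu=(\tau^+,\tau^-,g)$, where $\tau^\pm\in\R$ and $g(t)=\sum_{i=1}^5g_it^i$. Its \emph{Melnikov functions} are
\begin{equation}\label{mel}
M_j(c)=\tau^+A_j^+(c)+\tau^-A_j^-(c)+\int_{I_j(c)}g'(t)\,dt,\qquad j\in\{L,R,O\}.
\end{equation}
They extend continuously to $c=s$, with $M_O(s)=M_L(s)+M_R(s)$. As $c\to\infty$, we have $A_O^-(c)\leq P(c-e_K)$, and $y=\CO(\sqrt c)$ on $\Omega_O(c)\cap U^+$. Consequently,
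\begin{equation}\label{large}
M_O(c)=2g_5\,c^{5/4}+\CO(c).
\end{equation}

A \emph{sign change} of $\mu$ is a compact interval at whose endpoints $M_j$ has opposite signs, and which is contained in $(c_L,s)$ for $j=L$, in $(c_R,s)$ for $j=R$, and in $(s,0)$ or $(0,\infty)$ for $j=O$. When counting sign changes, we require those of the same family to have disjoint interiors. Sign changes persist under small variations of $\mu$ and $\kappa$.

\begin{proposition}\label{transfer}
Assume that $\mu$ has $r$ sign changes. If $g_5=0$, then $H(2)\geq r$. If $g_5\neq0$, then $H(n)\geq r$ for every $n\geq3$.
\end{proposition}

\begin{proof}
Let $n\geq3$ and $b_i=\binom ni/\binom n2$. For $\delta\neq0$, the affine map
\[
(x,y)\mapsto\Big(1+\delta x,\ 1+n\delta x+\tbinom n2\delta^2y\Big)
\]
sends onto $\Sigma$ the graph $\Sigma_\delta$ of
\[
\varphi(x)=\frac{(1+\delta x)^n-1-n\delta x}{\binom n2\delta^2}=x^2+b_3\delta x^3+b_4\delta^2x^4+b_5\delta^3x^5+\cdots.
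\]
So we may use $\Sigma_\delta$ as the switching curve. Its osculating conic at the origin is the zero set of
\[
Q(x,y)=y-x^2-b_3\delta xy-(b_4-b_3^2)\delta^2y^2.
\]
Indeed, uniformly for bounded $t$,
\[
Q(t,\varphi(t))=\rho\,\delta^3t^5+\CO(\delta^4),\qquad
\rho=b_5-3b_3b_4+2b_3^3=\frac{(n-2)(n+1)(2n-1)}{270}>0.
\]
We set $\e=(K-\kappa)\rho\,\delta^3/g_5$ and let $\delta\to0$ with the sign that makes $\e>0$. For $n=2$, we simply take $\varphi(x)=x^2$, $Q=y-x^2$, and $\e\to0^+$.

Choose a polynomial $q(x,y)$ of degree at most $2$ such that
\[
q(t,t^2)=g(t)-g_5t^5-\tfrac13(\tau^+-\tau^-)t^3,
\]
and put
\[
E^+=(y+\eta x)(y-x)-\kappa Q+\e q,\qquad E^-=(y+\eta x)(y-x)-KQ.
\]
Above and below the graph of $\varphi$ we use, respectively, the affine vector fields
\begin{equation}\label{XY}
X=(-\p_yE^+,\ \p_xE^++\e\tau^+y),\qquad Y=(-\p_yE^-,\ \p_xE^-+\e\tau^-y).
\end{equation}
As $\e\to0$, these vector fields and the switching curve converge smoothly, on compact sets, to the unperturbed ones. Moreover,
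\begin{equation}\label{jump}
(E^+-E^-)(t,\varphi(t))=\e\big(g(t)-\tfrac13(\tau^+-\tau^-)t^3+o(1)\big).
\end{equation}

Fix a sign change of $M_j$. The corresponding unperturbed orbits cross $\Pi$ transversally, and their rightmost crossing points fill a compact interval of abscissas on which $h'>0$. For small $\e$, the return map $\pi_\e$ of \eqref{XY} is defined and analytic on this interval.

We follow an orbit for one turn. Along an arc of $X$ or $Y$, the function $E^{\pm}$ varies by exactly $-\e\tau^{\pm}\int y\,dx$. By Green's formula, the sum of $-\int y\,dx$ over the unperturbed arcs in $U^\pm$ is
\[
A_j^{\pm}(c)\pm\int_{I_j(c)}t^2\,dt.
\]
When passing from $E^-$ to $E^+$ and back, the quantity \eqref{jump} is added near the right endpoints of the components of $I_j(c)$ and subtracted near the left ones. In the total, the integrals of $t^2$ cancel against the cubic term of \eqref{jump}. Hence the value of $E^-$ at the return point minus its value at the initial point $t$ is
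\[
\e\big(M_j(h(t))+o(1)\big).
\]
Since $E^-$ increases along the section, $\pi_\e(t)-t$ has opposite signs at the endpoints of the interval. By analyticity, it has an isolated zero inside. Different sign changes give different limit cycles.
\end{proof}

\begin{proposition}\label{extra}
Assume that $\mu$ has $r$ sign changes, $\tau^->0$, and $g_5<0$. Then $H(n)\geq r+1$ for every even $n\geq4$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. We have $\varphi'(x)=x\,\psi(\delta x)$, where $\psi(z)=n((1+z)^{n-1}-1)/(\binom n2z)$. For even $n$, this polynomial is positive on $\R$. So there is $m>0$, independent of $\delta$, such that $\varphi'(x)/x\geq2m$ and $\varphi(x)\geq mx^2$.

The coefficient $a^\pm$ of $y^2$ in $E^\pm$ tends to $1$, and the other coefficients are bounded. Hence, on $\Sigma_\delta$, the derivatives of $y-\varphi(x)$ along $X$ and $Y$ are
\[
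2a^\pm\varphi\varphi'+\CO\big(\varphi+(1+|x|)(1+|\varphi'|)\big)=\varphi\varphi'\big(2a^\pm+\CO(1/|x|)\big)
\]
for $|x|\geq1$, uniformly in $\delta$. Thus there is $\xi>0$, independent of $\delta$, such that both vector fields cross $\Sigma_\delta$ upwards for $x\geq\xi$ and downwards for $x\leq-\xi$.

By \eqref{large}, we can fix $c^*$, beyond all the given sign changes, such that $M_O(c^*)<0$, $t_1(c^*)<-\xi$, and $x^*:=t_4(c^*)>\xi$. Now fix $\delta$ small. Then we have the $r$ limit cycles of Proposition \ref{transfer}, and the orbit starting at $x^*$ consists of an arc $\gamma^+$ of $X$ followed by an arc $\gamma^-$ of $Y$, with $\xi<\pi_\e(x^*)<x^*$.

We claim that $\pi_\e$ is defined on $[x^*,\infty)$. An orbit of $X$ starting at $x>x^*$ enters the part of the upper zone above $\gamma^+$. The saddle of $X$ is not in the closure of this region, and its eigendirections are not vertical. So the orbit cannot stay forever in this region, which is contained in $y\geq mx^2$. It must leave through the left branch of $\Sigma_\delta$, beyond $\gamma^+$. It then follows $Y$ outside $\gamma^-$. Since $Y$ is an unstable focus and the positive $y$-axis lies in the upper zone, the orbit returns to $\Sigma_\delta$, necessarily on the right branch beyond $\gamma^-$. This proves the claim. By transversality, $\pi_\e$ is analytic.

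Finally, let $x\to\infty$ and rescale the plane by the factor $1/\varphi(x)$. On compact sets, the closed upper zone shrinks to the nonnegative $y$-axis. The initial point tends to $(0,1)$, and $X$ and $Y$ tend to their linear parts, both of which cross the $y$-axis leftwards at $(0,1)$. So the arc of $X$ shrinks to $(0,1)$, and the arc of $Y$ tends to one full turn of an expanding linear spiral, ending at $(0,\lambda)$ with $\lambda>1$. Thus $\varphi(\pi_\e(x))/\varphi(x)\to\lambda$, and $\pi_\e(x)>x$ for large $x$. Therefore $\pi_\e$ has an isolated fixed point in $(x^*,\infty)$.
\end{proof}

\section{Analysis near the figure-eight loop}\label{sec:local}

In this section, $\eta$ and $K$ are fixed. We say that $\mu$ is \emph{balanced} if $M_L(s)=M_R(s)=0$. In that case, $M_O(s)=0$ as well.

For $\kappa=0$, adding $at^2+bt^3$ to $g$ changes $(M_L(s),M_R(s))$ by $(-a\eta^2+b\eta^3,\,a+b)$, which is an invertible linear function of $(a,b)$. Hence, for small $\kappa\geq0$, every perturbation becomes balanced after a unique correction of this form. We call this operation \emph{balancing}. It does not change $g'(0)$, and the correction depends continuously on $(\kappa,\mu)$.

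\begin{lemma}\label{est}
Let $j\in\{L,R,O\}$.
\begin{enumerate}
\item[$(a)$] As $c\to s$, uniformly for small $\kappa\geq0$,
\[
A_j^-(c)-A_j^-(s)=\CO(|c-s|),\qquad A_j^+(c)-A_j^+(s)=\CO\big(|c-s|\,\big|\log|c-s|\big|\big).
\]
\item[$(b)$] Assume that $\mu$ is balanced, that $\tau^+<0$, and that either $\kappa>0$ or $g'(0)=0$. Then $M_j(c)/(c-s)\to-\infty$ as $c\to s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The area between the ellipses $E_K=c$ and $E_K=s$ is $P|c-s|$. In affine coordinates $(u,v)$ depending continuously on $\kappa$, we have $E_\kappa-s=uv$, and the area of $\{|uv|\leq d\}$ within a bounded set is $\CO(d|\log d|)$. This proves $(a)$.

The derivative of $A_j^+$ is the time that the orbit spends in $U^+$. This time tends to $\infty$ as $c\to s$, because the orbit has an arc in $U^+$ that approaches the saddle while one of its endpoints stays away from it. So $(A_j^+(c)-A_j^+(s))/(c-s)\to\infty$.

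The other two terms of \eqref{mel} vary by $\CO(|c-s|)$. For $A_j^-$, this is $(a)$. For the integral, note that $t_1$ and $t_4$ are analytic at $s$, and so are $t_2$ and $t_3$ if $\kappa>0$. If $\kappa=0$, we use $g'(0)=0$ together with
\begin{equation}\label{sqrt}
t_2(c)\sim-\sqrt{|c|/\eta},\qquad t_3(c)\sim\sqrt{|c|/\eta}\qquad\text{as } c\to0^-.
\end{equation}
This proves $(b)$.
\end{proof}

\begin{proposition}\label{eleven}
Let $\kappa=0$, and let $\mu$ be a balanced perturbation with $\tau^+=0$, $g'(0)=0$, and $r$ sign changes. Assume that, for all small $d>0$, the numbers
\begin{equation}\label{signs}
M_L(-d),\quad M_R(-d),\quad -M_O(d)
\end{equation}
are nonzero and have one common sign. Then, for some $\kappa>0$, there is a perturbation with the same $\tau^-$ and $g_5$ that has $r+11$ sign changes.
\end{proposition}

\begin{proof}
The statement is invariant under $\mu\mapsto-\mu$, so we assume that the common sign is negative. Fix such a value $d_0$, small enough that $[-d_0,d_0]$ does not meet the given sign changes. We make four successive modifications. Each one is taken so small that the $r$ sign changes, and all the strict inequalities obtained before it, persist.

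\smallskip

\noindent\emph{Step 1.} Take $\tau^+<0$ and balance. By Lemma \ref{est}$(b)$, there is $d_1\in(0,d_0)$ such that
\[
M_L(-d_1)>0,\qquad M_R(-d_1)>0,\qquad M_O(d_1)<0.
\]

\noindent\emph{Step 2.} Add $\beta\,t(t+\eta)(1-t)/\eta$ to $g$, with $\beta>0$. The perturbation remains balanced, and now $g'(0)=\beta$. By Lemma \ref{est}$(a)$ and \eqref{sqrt}, as $c\to0^-$,
\[
M_L(c)=\beta t_2(c)+o(\sqrt{|c|}),\qquad M_R(c)=-\beta t_3(c)+o(\sqrt{|c|}).
\]
So there is $d_2\in(0,d_1)$ such that $M_L(-d_2)<0$ and $M_R(-d_2)<0$.

\smallskip

\noindent\emph{Step 3.} Take $\kappa>0$ and balance. As $\kappa\to0^+$, we have $s\to0^-$. Since $M_O(s)=0$, Lemma \ref{est}$(a)$ and \eqref{sqrt} give
\[
M_O(0)=g(t_3(s))-g(t_2(s))+o(\sqrt{|s|})=2\beta\sqrt{|s|/\eta}+o(\sqrt{|s|}).
\]
Fix $\kappa$ such that $s>-d_2$ and $M_O(0)>0$. By Lemma \ref{est}$(b)$, there is $d_3>0$, with $-d_2<s-d_3$ and $s+d_3<0$, such that
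\[
M_L(s-d_3)>0,\qquad M_R(s-d_3)>0,\qquad M_O(s+d_3)<0.
\]

\noindent\emph{Step 4.} Decrease $\tau^+$ without balancing. Then $M_L(s)<0$ and $M_R(s)<0$.

\smallskip

Now each of $M_L$ and $M_R$ has the signs $-,+,-,+,-$ at the levels
\[
-d_0<-d_1<-d_2<s-d_3<s,
\]
while $M_O$ has the signs $-,+,-,+$ at the levels
\[
s+d_3<0<d_1<d_0.
\]
By continuity, we may replace $s$ by a slightly smaller level in the first list, and $0$ by nearby levels on either side in the second. This gives $4+4+3$ new sign changes.
\end{proof}

\section{Global analysis}\label{sec:global}

In this section, we construct perturbations to which Proposition \ref{eleven} applies, and we prove Theorem \ref{thmA}. Throughout,
\[
\kappa=0,\qquad\tau^+=0,\qquad\tau^-=1,\qquad g(t)=g_1t+g_2t^2+g_4t^4+g_5t^5.
\]

\subsection{Reduction to a single function}
Write $p_K=(x_0,y_0)$. The form
\[
\omega=\frac{(x-x_0)\,dy-(y-y_0)\,dx}{2(E_K-e_K)}
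\]
is closed on $\R^2\setminus\{p_K\}$. By Euler's identity, it measures time along the ellipses, so its period is $P$. Its primitive along $\Pi$ is
\[
\Theta(t)=\int_0^t\frac{u^2-2x_0u+y_0}{2(h(u)-e_K)}\,du.
\]
Consider the region of $U^-$ bounded by $\Pi$ and by an arc of $E_K=c$ going from $t'$ to $t''$. Let $\chi=1$ if this region contains $p_K$, and $\chi=0$ otherwise. The time along the arc is $\mathcal T=\Theta(t'')-\Theta(t')+\chi P$. The area of the region is the integral of $(E_K-e_K)\omega$ over its boundary, namely
\begin{equation}\label{area}
(c-e_K)\mathcal T-\int_{t'}^{t''}(h-e_K)\Theta'\,dt=\chi P(c-e_K)+\int_{t'}^{t''}\Theta h'\,dt.
\end{equation}
Define
\[
B(t)=g(t)+\int_0^t\Theta h'\,du,\qquad F(c)=B(t_4(c))+P(c-e_K),\qquad G(t)=B(t)-F(h(t)).
\]
Then \eqref{mel} and \eqref{area} give
\begin{equation}\label{MG}
M_L=G(t_2)-G(t_1),\qquad M_R=-G(t_3),\qquad M_O=-G(t_1),
\end{equation}
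and
\begin{equation}\label{center}
\lim_{c\to c_R}M_R(c)=P(c_R-e_K)>0.
\end{equation}
In particular, $\mu$ is balanced and satisfies $g'(0)=0$ if and only if $G(0)=G'(0)=G(-\eta)=0$. In this case, $V=G/h$ is analytic near $[-\eta,0]$, and \eqref{MG} becomes
\begin{equation}\label{MV}
M_L=c\,\big(V(t_2)-V(t_1)\big),\qquad M_R=-c\,V(t_3),\qquad M_O=-c\,V(t_1).
\end{equation}

The formulas defining $G$ also make sense for $\eta=0$, since then $h'(1)=1$ and $p_K\notin\Pi$. Thus $G$ is analytic in $(t,\eta,K)$, for $t$ in a fixed complex disc around $0$, $|\eta|$ small, and $K\in[2/7,1/3]$. It is affine in the coefficients of $g$.

For $\eta=0$, we have $h=t^4-t^3$ and, by \eqref{crit}, $\Theta(t)=t/K-t^2/(2K^2)+\CO(t^3)$. Therefore
\begin{equation}\label{taylor}
\begin{aligned}
G(t)={}&-F(0)+g_1t+g_2t^2+F'(0)\,t^3+\Big(g_4-\frac3{4K}-F'(0)\Big)t^4\\
&+\Big(g_5+\frac4{5K}+\frac3{10K^2}\Big)t^5+\CO(t^6),
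\end{aligned}
\end{equation}
where
\[
F(0)=g(1)+A,\qquad F'(0)=g'(1)+T.
\]
Here $T$ and $A$ are the time and the area \eqref{area} of the arc of $E_K=0$ from $(0,0)$ to $(1,1)$.

To compute them, let $\Delta=4K-1$, and use the Euclidean structure in which $y^2-xy+Kx^2$ is the squared norm. The flow is then a rotation with angular speed $\sqrt\Delta$. The arc has squared radius $K^3/\Delta$, and its chord has squared length $K$. So its angle $\theta$ satisfies $\sin^2(\theta/2)=\Delta/(4K^2)$. The arc and its center both lie below the line $y=x$, so $\theta>\pi$. Together with the left-hand side of \eqref{area}, this yields
\begin{equation}\label{TA}
T=\frac2{\sqrt\Delta}\arccos\Big(1-\frac1{2K}\Big),\qquad
A=\frac{K^3}{\Delta}\,T-\frac16+\frac{K(1-2K)}{2\Delta}.
\end{equation}
In particular,
\begin{equation}\label{values}
T=\frac{4\pi}{\sqrt3}\ \text{ and }\ A=\frac T9\ \text{ for } K=\frac13,\qquad
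A=\frac{8T}{49}+\frac{11}{42}\ \text{ for } K=\frac27,
\end{equation}
and, for every $K\in[2/7,1/3]$,
\begin{equation}\label{Tbound}
T\leq2\sqrt7\,\arccos(-3/4)<2\sqrt7\cdot\frac{5\pi}6<14.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}
For $i\in\{0,\ldots,4\}$, let $D_i$ be the divided difference of $G$ at the first $i+1$ of the nodes
\[
0,\quad0,\quad-\eta,\quad3\eta/4,\quad-2\eta.
\]
Each $D_i$ is an affine function of $g$ whose coefficients are continuous in $(\eta,K)$. At $\eta=0$, it is the coefficient of $t^i$ in \eqref{taylor}. Moreover, $D_0=\cdots=D_i=0$ means that $G$ vanishes at the first $i+1$ nodes, counted with multiplicity.

We shall use the following consequence of the maximum principle. If holomorphic functions converge uniformly on a disc around $0$, and are divisible by monic polynomials of degree $i$ whose roots tend to $0$, then the quotients converge uniformly to the limit function divided by $t^i$.

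\subsection*{Case 1: $n=2$}
Take $K=1/3$ and $g_5=0$, and impose $D_0=D_1=D_2=0$. For $\eta=0$, this linear system has the unique solution $g_1=g_2=0$, $g_4=-A$. So it has a unique solution for small $\eta$, continuous in $\eta$. By \eqref{taylor} and \eqref{values}, as $\eta\to0$, the function $V$ converges near $t=0$ to
\[
-(T-4A)+\Big(A+\frac94\Big)t+\CO(t^2),\qquad\text{where } T-4A=\frac{5T}9>0.
\]
Fix $\eta>0$ so small that $V<0$ and $V'>0$ on $[-\eta,0]$. By \eqref{MV}, the three numbers \eqref{signs} are negative for small $d$. By \eqref{center}, $M_R$ has a sign change. Proposition \ref{eleven} provides a perturbation with $g_5=0$ and $12$ sign changes, and Proposition \ref{transfer} gives $H(2)\geq12$.

\subsection*{Case 2: $n\geq3$}
Impose $D_0=D_1=D_2=D_3+D_4=0$. For $\eta=0$, this linear system has the unique solution
\[
g_1=g_2=0,\qquad g_4=\frac3{4K},\qquad g_5=-A-\frac3{4K}<0.
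\]
So, for small $\eta$ and all $K\in[2/7,1/3]$, it has a unique solution. This solution is continuous in $(\eta,K)$ and has $g_5<0$. Along it,
\[
D_3\big|_{\eta=0}=T+4g_4+5g_5=T-5A-\frac3{4K}.
\]
By \eqref{values} and \eqref{Tbound}, the values of this expression at $K=2/7$ and $K=1/3$ are, respectively,
\[
\frac{9T}{49}-\frac{55}{42}-\frac{21}8<0\qquad\text{and}\qquad\frac{4T}9-\frac94>0.
\]
Hence, for every small $\eta>0$, there is $K=K(\eta)$ for which $D_0=\cdots=D_4=0$. Then
\[
G(t)=t^2(t+\eta)(t-3\eta/4)(t+2\eta)\,W(t),
\]
with $W$ holomorphic in the disc.

Let $\eta\to0$ along a sequence for which $K(\eta)$ converges to some $K_*$. At $(\eta,K)=(0,K_*)$ we have $D_3=0$, that is, $g_5=-T/5-3/(5K_*)$. Thus $W$ converges uniformly near $0$, and, by \eqref{taylor} and \eqref{Tbound}, the value of its limit at $0$ is
\[
w=\frac15\Big(\frac1{K_*}+\frac3{2K_*^2}-T\Big)>\frac15\Big(3+\frac{27}2-14\Big)>0.
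\]
Consequently,
\[
\eta^{-2}V(\eta z)\longrightarrow v(z)=w\,(3/4-z)(z+2)
\]
uniformly on compact sets, together with derivatives. Also $a_L/\eta\to-2/3$, because $\eta^{-3}h(\eta z)\to-z^2(z+1)$. Notice that
\[
v(-1)>v(0)>0,\qquad v(1)<0,\qquad v(-3)<0,\qquad v'(-2/3)=w/12>0.
\]
Fix a sufficiently small $\eta$ in the sequence. From \eqref{MV} we obtain the following signs.
\begin{itemize}
\item $M_L$ is positive for $c<0$ near $0$, since $V(0)<V(-\eta)$. It is negative near $c_L$, since $V'(a_L)>0$.
\item $M_R$ is positive for $c<0$ near $0$, and negative when $t_3=\eta$. By \eqref{center}, it is positive near $c_R$.
\item $M_O$ is negative for $c>0$ near $0$, and positive when $t_1=-3\eta$. By \eqref{large}, it is negative for large $c$.
\end{itemize}
So $\mu$ has $1+2+2=5$ sign changes, and the three numbers \eqref{signs} are positive for small $d$. Proposition \ref{eleven} provides a perturbation with $\tau^-=1$, $g_5<0$, and $16$ sign changes. By Proposition \ref{transfer}, $H(n)\geq16$ for every $n\geq3$. By Proposition \ref{extra}, $H(n)\geq17$ for every even $n\geq4$.

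This completes the proof of Theorem \ref{thmA}. \qed

\begin{remark}
The limit cycles obtained above form two nests, surrounded by a third group of cycles. The three groups have $4,5,3$ elements for $n=2$, have $5,6,6$ elements for $n\geq4$ even, and have $5,6,5$ elements for $n\geq3$ odd. In each case, one of these cycles crosses $\Sigma$ four times and the others cross it twice.
\end{remark}

\section*{Appendix: Proof of Theorem \ref{thmB}}

Let $\R_{\mathrm{an},\exp}$ be the ordered real field expanded by the exponential function and by the restricted analytic functions. This structure is o-minimal \cite{DM}: every definable subset of $\R$ is a finite union of points and intervals. We also use the uniform finiteness property of o-minimal structures \cite[Chapter 3]{vdD}: if all the members of a definable family of sets are finite, then their cardinalities are bounded.

To apply these results, we need to control the number of arcs of a periodic orbit and the winding of each arc. For an affine vector field $X$, let $\sigma(X)\geq0$ be the absolute value of the imaginary part of the eigenvalues of its linear part.

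\begin{lemma}\label{arcs}
Let $n\geq2$. A crossing periodic orbit of \eqref{system} meets $\Sigma$ in at most $10$ points. If one of its arcs between consecutive crossings follows $X$ for a time $T$, then $\sigma(X)T\leq7\pi$. The same holds for $Y$.
\end{lemma}

\begin{proof}
The orbit is a Jordan curve, and $\Sigma$ alternately enters and leaves its interior. So the directions of the crossings alternate along $\Sigma$. At $(t,t^n)$, the derivative of $y-x^n$ along $X$ is a nonzero linear combination of $1,t,t^{n-1},t^n,t^{2n-1}$. By Descartes' rule, it has at most $9$ distinct real zeros. This proves the first statement.

The second statement is clear if $X$ has real or purely imaginary eigenvalues. Otherwise, after an affine change of variables and possibly reversing time, the arc is given in polar coordinates by
\[
r=r_0e^{b\theta},\qquad0\leq\theta\leq\sigma(X)T,\qquad b>0.
\]
Its initial point divides $\Sigma$ into two unbounded halves. Choose one that avoids the focus, and continue the polar angle along it, starting from $0$. A line meets $\Sigma$ in at most three points, so $|\theta|<3\pi$ along this half. Therefore $\log(r/r_0)-b\theta$ goes from $0$ to $+\infty$, and it equals $4\pi b$ at some point, with angle $\theta_*\in(-3\pi,3\pi)$. This point of $\Sigma$ is the point of the spiral with parameter $\theta_*+4\pi\in(\pi,7\pi)$. Since the interior of the arc does not meet $\Sigma$, we get $\sigma(X)T<7\pi$.
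\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The graphs $\Gamma$ of $|x|^\nu$ and of $x|x|^{\nu-1}$, with $\nu\geq2$ real, form a family that is definable in $\R_{\mathrm{an},\exp}$ and contains all the curves $y=x^n$ with $n\geq2$.

The time-$T$ map of an affine vector field $X$ is definable, jointly in the initial point, $X$, and $T$, on the set where $T\geq0$ and $\sigma(X)T\leq7\pi$. Indeed, represent $X$ by a $3\times3$ matrix, and quantify over the matrices that conjugate it to its real Jordan form. The exponential of that form involves only polynomials, real exponentials, and sines and cosines of arguments in $[0,7\pi]$.

Consider the system given by $X$ above $\Gamma$ and by $Y$ below it. Let $S(\Gamma,X,Y)$ be the set of abscissas of the points of $\Gamma$ that lie on a crossing periodic orbit with at most $10$ arcs, each satisfying the bound of Lemma \ref{arcs}. This is a first order condition. It asserts the existence of at most $10$ crossing points and flight times such that the arcs join these points cyclically and stay in the appropriate open zone at all intermediate times. So the sets $S(\Gamma,X,Y)$ form a definable family, and so do their sets of isolated points. The latter are finite by o-minimality. By uniform finiteness, they have at most $N$ elements, with $N$ independent of $(\Gamma,X,Y)$.

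Finally, let $\Gamma$ be the curve $y=x^n$. By Lemma \ref{arcs}, $S(\Gamma,X,Y)$ consists of the crossing points of all the crossing periodic orbits. Since the directions of the crossings alternate, such an orbit meets a small segment of $\Gamma$ around a crossing point at most once. So, near a crossing point of a limit cycle, $S(\Gamma,X,Y)$ is the set of fixed points of the return map, and that crossing point is isolated in it. Distinct limit cycles are disjoint, and hence $H(n)\leq N$.
\end{proof}

\end{document}
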